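# A short proof of Lusztig's theorem on the most elliptic class in a fibre

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p\ge0$. Fix a maximal torus and a Borel subgroup $T\subset B$, with Weyl group $(W,S)$. Lusztig's map $\Phi$ sends a conjugacy class $C$ of $W$ to the smallest unipotent class, in the closure order, that meets $BwB$, where $w\in C$ has minimal length ([L1]; see [LX] for this description when $p$ is bad). Let $m_C$ be the dimension of the fixed space of $w$ in the reflection representation.

**Theorem** (Lusztig [L2, Theorem 0.2]). *For every unipotent class $\gamma$ of $G$, the function $C\mapsto m_C$ attains its minimum on $\Phi^{-1}(\gamma)$ at exactly one class $\Psi(\gamma)$. In particular, $\Psi$ is a section of $\Phi$.*

**Earlier work.** The only proof I know is Lusztig's. For exceptional groups it tabulates $\Phi$ on all 228 conjugacy classes of the five Weyl groups, with corrections for $p=2,3$, and inspects the result. For classical groups it is combinatorial. The hardest case there is that of orthogonal groups with $p\ne2$, where a candidate is built by five rules and compared with every competitor.

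Yun [Y] identifies $\Psi$ over $\mathbb C$ with the Kazhdan–Lusztig map, using Lusztig's calculation of $\Phi$ in exceptional types. Duan [D] uses the theorem to construct transversal slices. Lusztig [L3] has recently described the strata of $W$ by products of intervals, using the results of [L2].

**What is new.** We give a shorter proof, for all $G$ and all $p$. Call two distinct classes a *tie* if they have the same image under $\Phi$ and the same value of $m$. There are two simplifications.

1. For exceptional groups we look only for ties, without tabulating $\Phi$. Conjugacy of maximal tori shows that ties can come only from non-distinguished classes of proper Levi subgroups. This settles types $A$ and $G_2$ at once and leaves one short list for $E_6,E_7,E_8$ together. The exceptional groups have just three ties in all, and each shares its fibre with an elliptic class. Bad characteristic only deletes entries from the list.

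2. For orthogonal groups with $p\ne2$, a parity observation shows that the fibre is a product of chains, so no candidate has to be built or compared. One proposition then covers all classical groups. Its other cases are essentially the arguments of [L2, 1.5–1.6]; see also [L3, 1.6].

The proof is not free of cases. Like Lusztig's, it starts from the classification of unipotent classes and from the construction of $\Phi$ in [L1], including its values on elliptic classes. What we need from [L1] is stated in (A), (B) and (C) below. No result of [L2] is used.

## 2. Where ties can occur

Put $\operatorname{rk}C=|S|-m_C$. We must show that each fibre has a unique class of largest rank.

A class is *elliptic* if $m_C=0$. Every class $C$ contains an elliptic class $D$ of some standard parabolic subgroup $W_J$, and then $\operatorname{rk}C=|J|$ [GP, Chapter 3]. We say that $C$ *comes from* $(J,D)$. Write $L_J$ for the standard Levi subgroup and $\Phi_J$ for its Lusztig map.

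**(A)** [L1, 0.6, 1.1, 1.2, §4]. *The map $\Phi$ is surjective, and it is injective on elliptic classes. It sends the Coxeter class to the regular unipotent class. If $C$ comes from $(J,D)$, then $\Phi(C)\supset\Phi_J(D)$.*

The map $\Phi$ depends only on the adjoint group and is compatible with products and isomorphisms. It therefore suffices to prove the theorem for one almost simple group of each type.

The images of elliptic classes are called *basic*. A unipotent element of a reductive group $L$ is *distinguished* if every torus of $L$ that centralizes it is central. By (A), a non-elliptic class never has distinguished image, so every distinguished class is basic.

We recall the argument of Bala and Carter [BC], which is valid in every characteristic. For a unipotent element $u$, let $M$ be the centralizer in $G$ of a maximal torus of $Z_G(u)$. It is a Levi subgroup in which $u$ is distinguished, and it is unique up to conjugation by $Z_G(u)$.

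If $L$ is any Levi subgroup containing $u$, then $Z(L)^\circ$ is a torus of $Z_G(u)$, and every torus containing $Z(L)^\circ$ lies in $L$. Hence:

$(*)$ *$M$ may be computed inside $L$ instead of $G$, and then $M=L$ if and only if $u$ is distinguished in $L$.*

**Lemma 1.** *Each fibre of $\Phi$ has exactly one class of smallest rank. A class coming from $(J,D)$ has smallest rank in its fibre if and only if $\Phi_J(D)$ is distinguished in $L_J$.*

*Proof.* Let $u\in\gamma$ and let $M$ be as above. Suppose $C\in\Phi^{-1}(\gamma)$ comes from $(J,D)$. By $(*)$, $|J|$ is at least the semisimple rank of $M$, with equality exactly when $\Phi_J(D)$ is distinguished. Equality occurs for some $C$, because $u$ is basic in $M$.

Suppose equality holds for $(J,D)$ and $(J',D')$. Then $(L_J,\Phi_J(D))$ and $(L_{J'},\Phi_{J'}(D'))$ are both conjugate to the pair consisting of $M$ and the $M$-class of $u$. So some $g\in G$ carries the first pair to the second. Multiplying $g$ by an element of $L_{J'}$, we may assume that it normalizes $T$. Its image $w\in W$ satisfies $wW_Jw^{-1}=W_{J'}$ and $\Phi_{J'}(wDw^{-1})=\Phi_{J'}(D')$. Injectivity on elliptic classes gives $wDw^{-1}=D'$. ∎

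**Corollary 2.** *If a member of a tie comes from $(J,D)$, then $J\ne S$ and $\Phi_J(D)$ is not distinguished in $L_J$. In particular, $J$ has a component not of type $A$.*

*Proof.* The first assertion follows from (A) and Lemma 1. In type $A$ the only elliptic class is the Coxeter class, whose image is regular and hence distinguished. ∎

Thus there are no ties in types $A$ and $G_2$, and the theorem holds for these types.

## 3. Classical groups

Let $G=Sp(V)$ or $SO(V)$, of rank $n$, and let $\widetilde G$ be the full isometry group. When $p=2$, the bijective homomorphism $SO_{2n+1}\to Sp_{2n}$ identifies the two maps $\Phi$, so in that case we assume $\dim V$ even.

A class $C$ of $W$ has a signed cycle type $(\alpha;\beta)$. The partitions $\alpha$ and $\beta$ list the lengths of the negative and positive cycles, $|\alpha|+|\beta|=n$, and $m_C$ is the number of parts of $\beta$. In type $D$, the partition $\alpha$ has an even number of parts. The cycle type determines $C$, except possibly in type $D$ when $\alpha$ is empty.

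A unipotent element $u$ is determined up to $\widetilde G$-conjugacy by its Jordan type $\lambda$ if $p\neq2$. If $p=2$, it is determined by $\lambda$ and the set

$$\varepsilon=\{e\text{ even}:\ ((u-1)^{e-1}v,v)\ne0\text{ for some }v\in\ker(u-1)^e\}.$$

For $u\in SO(V)$, the number of parts of $\lambda$ is congruent to $\dim V$ modulo 2. If also $p\ne2$, even parts have even multiplicity. See [S1, I.2] for these facts.

Define a partition $\rho(\alpha)$ as follows. If $G$ is symplectic or $p=2$, put $\rho(\alpha)=2\alpha=(2\alpha_1,2\alpha_2,\dots)$.

Otherwise let $r=(r_1,\dots,r_t)$ be $2\alpha$, with a zero appended if necessary to make $t\equiv\dim V\pmod2$. The sequences so obtained are exactly the weakly decreasing sequences of nonnegative even integers, with length of this parity, whose entries in even positions are positive. Cut $r$ into *brackets*

$$(r_1)\,(r_2,r_3)\,(r_4,r_5)\cdots,$$

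the last being a singleton if $t$ is even. Leave each bracket of two equal entries unchanged. In all other brackets, add 1 in odd positions and subtract 1 in even positions. The result is $\rho(\alpha)$.

**(B)** [L1, 4.2]; see also [AHN, §3]. *The image of the elliptic class $(\alpha;\varnothing)$ has Jordan type $\rho(\alpha)$. If $p=2$, its invariant $\varepsilon$ is the set of parts of $2\alpha$.*

A class of type $(\alpha;\beta)$ is elliptic in a Levi subgroup $G'\times\prod_jGL_{\beta_j}$, with $G'$ of the same kind as $G$. By (A) and (B), its image has invariants

$$\lambda=\rho(\alpha)\cup\beta\cup\beta,\qquad \varepsilon=\{\text{parts of }2\alpha\}\quad(\text{if }p=2).\tag{1}$$

The factors $GL(U)$, acting on summands $U\oplus U^*$, contribute nothing to $\varepsilon$. Indeed, if $y\in U$ and $z\in U^*$ are killed by $(u-1)^e$, the terms $((u-1)^{e-1}y,z)$ and $((u-1)^{e-1}z,y)$ are equal in characteristic 2, so they cancel.

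**Lemma 3.** *In the orthogonal case with $p\ne2$, the map $\alpha\mapsto\rho(\alpha)$ is injective. A partition $\rho$ whose number of parts is congruent to $\dim V$ modulo 2 lies in its image if and only if, when $\rho$ is cut into brackets,*

*(a) every bracket containing an even part is a pair of equal parts, and*

*(b) no odd number occurs in two different brackets.*

*Proof.* Let $\rho=\rho(\alpha)$. Condition (a) holds by construction. The order inside each bracket is preserved, since unequal entries of $r$ differ by at least 2. Between brackets we have

$$\rho_{2i-1}\ge r_{2i-1}\ge r_{2i}\ge\rho_{2i},$$

and the first inequality is strict if $\rho_{2i-1}$ is odd. This gives (b). We recover $r$ by rounding each part of $\rho$ to an even number, down in odd positions and up in even positions.

Conversely, apply this rounding to any $\rho$ satisfying (a) and (b). By (b), the order between brackets is preserved. Inside a bracket, an even pair stays equal and an odd pair becomes strictly decreasing. Entries in even positions stay positive. So the result is a sequence $r$ as above, and the rule sends it back to $\rho$. ∎

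Now fix a unipotent class of $\widetilde G$ contained in $G$, with invariants $\lambda$ and, if $p=2$, $\varepsilon$. Let $n_e$ be the multiplicity of $e$ in $\lambda$. Let $h_e\in\{0,1\}$ be the parity of the number of parts of $\lambda$ larger than $e$. Define $X_e$ to be the set of integers $x$ with $0\le x\le n_e$ and $x\equiv n_e\pmod 2$ that satisfy the following condition.

| Case | Condition |
|---|---|
| $p=2$ | $x>0$ if and only if $e\in\varepsilon$ |
| $Sp$, $p\ne2$ | $x=0$ if $e$ is odd |
| $SO$, $p\ne2$ | $x\le1+h_e$ if $e$ is odd; $x=0$ if $e$ is even and $h_e=0$ |

**Proposition 4.** *Let $x_e$ be the multiplicity of $e$ in $\rho(\alpha)$. Then $(\alpha;\beta)\mapsto(x_e)_e$ is a bijection from the solutions of (1) onto the box $\prod_eX_e$, and*

$$2m_C=\sum_e(n_e-x_e).$$

*Proof.* For a partition $\rho$ with multiplicities $x_e$, the equation $\lambda=\rho\cup\beta\cup\beta$ is solvable exactly when $x_e\le n_e$ and $x_e\equiv n_e\pmod2$ for all $e$. The solution $\beta$ is then unique and has $\frac12\sum(n_e-x_e)$ parts. Since $\rho(\alpha)$ determines $\alpha$, it remains to decide which such $\rho$ equal some $\rho(\alpha)$, with the correct $\varepsilon$.

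Removing pairs of equal parts changes neither the parity of the number of parts nor any $h_e$. So these parities are the same for $\rho$ as for $\lambda$. The first two cases are now immediate.

In the third case we apply Lemma 3. A nonempty run of parts equal to $e$ in $\rho$ starts at an even position, which opens a bracket, if $h_e=1$. It starts at an odd position, which closes a bracket, if $h_e=0$. For odd $e$, condition (b) therefore says that $x_e\le1+h_e$. For even $e$, the number $x_e$ is even, and (a) says that $x_e=0$ or $h_e=1$. ∎

**Proof of the theorem in types $B,C,D$.** The map $\Phi$ commutes with conjugation by $\widetilde G$, which preserves cycle types. So the cycle types occurring in $\Phi^{-1}(\gamma)$ are exactly the solutions of (1). By Proposition 4, $m_C$ is minimal only at the top corner of the box, where $x_e=\max X_e$ for all $e$.

Two distinct classes with this cycle type would form a tie with $\alpha$ empty. They would come from Levi subgroups with all components of type $A$, contrary to Corollary 2. ∎

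## 4. Types $F_4$, $E_6$, $E_7$, $E_8$

Let $u$ and $M$ be as in §2. If $u$ is regular in $M$, the *label* of $u$ is the type of $M$, with a tilde marking short roots. We need just one other label, $D_6(a_2)$, for which $M$ has type $D_6$ and $u$ is not regular in $M$. Conjugate elements have the same label. By $(*)$, the label can be computed in any Levi subgroup containing $u$.

In the four groups considered here, Levi subgroups of the same type are conjugate, except for types $3A_1$, $A_3+A_1$ and $A_5$ in $E_7$ [BC]. We will not need conjugacy in those three cases.

**(C)** [L1, 4.3]. *For every $p$:*

- *In $E_6$ there are two non-distinguished basic classes, with labels $A_5$ and $2A_2+A_1$.*
- *In $E_7$ there are six, with labels $D_6$, $D_6(a_2)$, $A_5+A_1$, $D_4+A_1$, $A_3+A_2+A_1$ and $4A_1$.*
- *The classes $A_5+A_1$ and $A_3+A_2+A_1$ of $E_8$, and the class $A_1+\tilde A_1$ of $F_4$, are basic.*

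In Lusztig's tables of elliptic classes, these are rows of minimal length $14,24$ in $E_6$; $15,23,25,31,33,63$ in $E_7$; $46,66$ in $E_8$; and $24$ in $F_4$. The tables use the names of [S2], in which our $A_5+A_1$ is $(A_5+A_1)''$ in $E_7$ and $(A_5+A_1)'$ in $E_8$. The remaining rows for $E_6$ and $E_7$ have names of full rank and are distinguished. The translation from names to labels belongs to the classification of unipotent classes [S2; LS, Chapter 22]. For these rows it does not depend on $p$.

### The classical Levi factors

We need the corresponding lists for $B_2,B_3,C_3$ and $D_4,\dots,D_7$. By Lemma 1, the image of an elliptic class $(\alpha;\varnothing)$ is distinguished exactly when its box is a point. Otherwise its label is read from the bottom corner of the box.

By Proposition 4, the bottom corner is found by removing from $\lambda$ as many pairs of equal parts as possible. When $p=2$, we have $\lambda=2\alpha$ and must keep at least one copy of each part.

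Nothing can be removed if $\alpha$ has one part, or two parts in type $D$, or is $(2,1)$ in type $C_3$. The other elliptic classes are as follows.

| Type | $\alpha$ | $\lambda$ for $p\ne2$ | Bottom corner | Label |
|---|---|---|---|---|
| $B_2$ | $1^2$ | $3,1^2$ | $(1;1)$ | $\tilde A_1$ † |
| $B_3$ | $2,1$ | $5,1^2$ | $(2;1)$ | $B_2$ † |
| $B_3$ | $1^3$ | $3,2^2$ | $(1;2)$ | $A_1+\tilde A_1$ |
| $C_3$ | $1^3$ | $2^3$ | $(1;2)$ | $A_1+\tilde A_1$ |
| $D_n$, $4\le n\le7$ | $n-3,1^3$ | $2n-5,2^2,1$ | $(n-3,1;2)$ | $D_{n-2}+A_1$ |
| $D_n$, $n=6,7$ | $n-5,1^5$ | $2n-9,2^4,1$ | $(n-5,1;2,2)$ | $D_{n-4}+2A_1$ |
| $D_n$, $n=6,7$ | $n-4,2,1^2$ | $2n-7,3^2,1$ | $(n-4,1;3)$ | $D_{n-3}+A_2$ † |
| $D_7$ | $2^3,1$ | $5,4^2,1$ | $(2,1;4)$ | $2A_3$ |

Here $D_2=2A_1$ and $D_3=A_3$. Each bottom corner is the Coxeter class of a parabolic subgroup of the type shown, which gives the label by (A). For $p=2$, the rows marked † have distinguished image and drop out. The other bottom corners are unchanged.

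### Proof of the theorem

It suffices to show that the image of every tie is basic. A fibre without ties has a unique class of largest rank. A fibre over a basic class has one too, namely its unique elliptic class.

**Type $F_4$.** By Corollary 2, a member of a tie comes from one of the first four rows above. Only one row has rank 2. In rank 3 the only repeated label is $A_1+\tilde A_1$, and this class is basic by (C).

**Types $E_6,E_7,E_8$.** By Corollary 2, we need only consider proper subdiagrams $J$ containing the central $D_4$. Such a $J$ has exactly one component not of type $A$. The class $\Phi_J(D)$ is non-distinguished on that component and regular on the others. Its label is therefore a label from (C) or from the table above, plus the type $A$ components of $J$.

Subdiagrams of the same type are conjugate here, so each entry below accounts for one class of $W$.

| Rank | $J$ | Labels |
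|---|---|---|
| 4 | $D_4$ | $3A_1$ |
| 5 | $D_4+A_1$ | $4A_1$ |
| 5 | $D_5$ | $A_3+A_1$ |
| 6 | $D_4+A_2$ | $A_2+3A_1$ |
| 6 | $D_5+A_1$ | $A_3+2A_1$ |
| 6 | $D_6$ | $D_4+A_1$; $4A_1$; $A_3+A_2$ † |
| 6 | $E_6$ | $A_5$; $2A_2+A_1$ |
| 7 | $D_5+A_2$ | $\boxed{A_3+A_2+A_1}$ |
| 7 | $D_7$ | $D_5+A_1$; $A_3+2A_1$; $2A_3$; $D_4+A_2$ † |
| 7 | $E_6+A_1$ | $\boxed{A_5+A_1}$; $2A_2+2A_1$ |
| 7 | $E_7$ | $D_6$; $D_6(a_2)$; $\boxed{A_5+A_1}$; $D_4+A_1$; $\boxed{A_3+A_2+A_1}$; $4A_1$ |

The members of a tie have the same rank and the same label. The only repetitions within a rank are the two boxed labels. They occur in rank 7, so $G$ has type $E_8$, and both classes are basic by (C). This completes the proof of the theorem. ∎
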